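\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The optimal range of a surjection theorem]{The optimal range of the surjection theorem for maps with singular perturbation and loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equations $F_\varepsilon(u)=v$ in scales of Banach spaces, where $F_\varepsilon$ is only G\^ateaux-differentiable and its differential has a tame right-inverse of size $\varepsilon^{-g}$. Ekeland and S\'er\'e solved them for $\|v\|\lesssim\varepsilon^{g'}$ with $g'>g$, provided the tame estimates hold up to a large enough index and $v$ is slightly smoother than the linearized equation requires. When the inverse loses derivatives on the base point, we determine exactly how many tame estimates are needed and which exponents $g'$ can be reached, limiting cases included. The value $g'=g$ is never among them; it is reached when there is no such loss. We also remove the extra smoothness of $v$ in scales of Sobolev or Besov type, and show that it cannot be removed in general tame scales. Existence comes from a telescoping scheme in which Newton steps are replaced by approximate flows. Optimality comes from explicit counterexamples.
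\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a map between Banach spaces with $F(0)=0$. If $DF(u)$ has a right-inverse of norm at most $b$ at every point of the unit ball, the image of that ball contains the open ball of radius $1/b$. Ekeland \cite{E11} proved this for continuous G\^ateaux-differentiable maps. The radius is the one predicted by the linearized equation, and it depends neither on the size of $DF$ nor on higher derivatives.

When the right-inverse loses derivatives, one usually turns to the method of Nash \cite{Nash} and Moser \cite{Moser}. Its sharpest forms, as far as regularity is concerned, are due to H\"ormander \cite{Hor} and to Baldi and Haus \cite{BH1}. They need bounds on $D^2F$, and in general they give a radius of order $b^{-2}$. The difference matters in singular perturbation problems, where $b$ is of order $\varepsilon^{-g}$; see Texier and Zumbrun \cite{TZ}.

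Ekeland and S\'er\'e \cite{ES} came close to the linear prediction without using $D^2F$. Suppose that $DF_\varepsilon(u)h$ loses $m$ derivatives, and that the right-inverse $L_\varepsilon(u)k$ loses $\ell'$ derivatives on $k$ and $\ell$ derivatives on $u$. Their Theorem~3 gives a solution of regularity $s_1\geq\max\{m,\ell\}$ for every $v$ of size $\varepsilon^{g'}$ in the norm of index $\delta$. It requires
\[
g'>g,\qquad \delta>s_1+\ell',\qquad\text{tame estimates up to a large enough index.}
\]
The last index is not computed there, but it is shown to be $O(1/(g'-g))$. The solution is estimated by $\varepsilon^{-g'}\|v\|$, whereas the linear estimate is $\varepsilon^{-g}\|v\|$.

It is natural to hope that the theorem holds with $g'=g$ and $\delta=s_1+\ell'$. The first hope fails as soon as $\ell>0$, already in dimension one. Put $N=\log(e/\varepsilon)$, give the source $\mathbb R$ the norms $\|u\|_s=N^s|u|$ and the target $\mathbb R$ the absolute value, and let
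\[
F_\varepsilon(u)=\varepsilon^gN^{-\ell}\arsinh(N^{\sigma+\ell}u).
\]
Each derivative of $F_\varepsilon$ is bounded uniformly in $\varepsilon$, and
\[
\|k/F_\varepsilon'(u)\|_s\leq\varepsilon^{-g}(1+\|u\|_{s+\ell})\,|k|\qquad(0\leq s\leq\sigma).
\]
Yet $F_\varepsilon=o(\varepsilon^g)$ on $[-1,1]$. So the problem is to find the true range of the theorem, and this is what we do.

Let the tame estimates hold up to the index $\sigma$, let $\ell>0$, and put $\mu=m+\ell'$. For $\delta>s_1+\ell'$, we prove that these estimates imply local surjectivity \emph{if and only if}
\[
(\beta-\ell)(\sigma-\mu-\beta)\geq\ell\mu\quad\text{for some }\beta\in[s_1,\delta-\ell'].
\]
In particular, $\sigma$ can never be smaller than $(\sqrt\ell+\sqrt\mu)^2$. If $\beta_0$ is the smallest such $\beta$, a solution satisfying the linear estimate is guaranteed \emph{if and only if}
\[
g'\geq g\Big(1+\frac{\ell}{\sigma-\mu-\beta_0}\Big).
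\]
We also find the exact threshold for the weaker conclusion of \cite{ES}. The same results hold at $\delta=s_1+\ell'$ in scales of Sobolev or Besov type, while in general tame scales that endpoint is false.

Several works have appeared around \cite{ES}. Baldi and Haus \cite{BH2} showed that quadratic schemes can recover its radius for maps made of a linear part and a higher order perturbation, and improved its application to Schr\"odinger systems. Ivanov and Zlateva \cite{IZ1,IZ2} obtained surjection theorems without second derivatives, for estimates which do not depend on the base point. The sequel \cite{ES2} deals with the continuous dependence of $u$ on $v$, a question we do not consider. To our knowledge, neither the thresholds above nor the counterexamples were known.

Our proof borrows three ideas. The errors are fed back by H\"ormander's telescoping method \cite{Hor}. The dyadic increments are summed as in \cite{BH1}. Each step is a Banach space problem solved by a variational argument, as in \cite{ES}. What changes is that we do not solve Galerkin equations. We follow for one unit of time, and only approximately, the field $u\mapsto\Pi L(u)k$, where $k$ lives at a dyadic frequency and $\Pi$ cuts at a much higher one. The resulting errors obey a linear recursion which can be estimated without loss.

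Section 2 contains the assumptions and the statements. The existence theorem is proved in Section 3, and the counterexamples are built in Section 4.

\section{Main assumptions and results}

Throughout the paper, $m,\ell,\ell'\geq0$ and
\[
\mu=m+\ell',\qquad \max\{m,\ell\}\leq s_1<\sigma,\qquad\delta\geq s_1+\ell'.
\]
The base index $s_0$ of \cite{ES} is taken to be $0$, which amounts to translating all the indices. We fix $S\geq\max\{\delta,\sigma+\ell,\sigma+\ell'\}$.

\subsection{Tame scales}

A \emph{tame scale} is a family of Banach spaces $(V_s,\|\cdot\|_s)_{0\leq s\leq S}$, with $V_t\subset V_s$ and $\|\cdot\|_s\leq\|\cdot\|_t$ for $s\leq t$, together with linear operators $\Pi(\Lambda):V_0\to V_S$, $\Lambda\geq1$, such that
\begin{align}
\|\Pi(\Lambda)u\|_t&\leq A\Lambda^{(t-s)^+}\|u\|_s&&(0\leq s,t\leq S),\label{grow}\\
\|(1-\Pi(\Lambda))u\|_t&\leq A\Lambda^{t-s}\|u\|_s&&(0\leq t\leq s\leq S).\label{approx}
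\end{align}
We do not ask that the $\Pi(\Lambda)$ be projections. Splitting $u$ with $\Pi(\Lambda)$ gives, for all $\Lambda\geq1$ and $t_1\leq s\leq t_2$,
\begin{equation}\label{interp}
\|u\|_s\leq A\big(\Lambda^{s-t_1}\|u\|_{t_1}+\Lambda^{s-t_2}\|u\|_{t_2}\big).
\end{equation}
Put $\Delta_0=\Pi(1)$ and $\Delta_j=\Pi(2^j)-\Pi(2^{j-1})$ for $j\geq1$. By \eqref{grow} and \eqref{approx}, there is $C=C(A,S)$ such that
\begin{equation}\label{block}
\|\Delta_ju\|_t\leq C\,2^{j(t-s)}\|u\|_s\qquad(0\leq s,t\leq S).
\end{equation}
The closed unit ball of $V_s$ is denoted by $B_s$.

Let $(W_s,\|\cdot\|'_s)$ be a second tame scale, with operators $\Pi'(\Lambda)$, $\Delta'_j$ and the same constant $A$. It is convenient to shift its indices and write
\[
|k|_s=\|k\|'_{s+\ell'}.
\]
We shall use the dyadic norms
\[
\langle u\rangle_j=\|u\|_0+2^{-j\sigma}\|u\|_\sigma,\qquad
\langle k\rangle'_j=|k|_0+2^{-j\sigma}|k|_\sigma,
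\]
and the Besov-type quantities
\[
[u]_{s,q}=\big\|(2^{js}\langle\Delta_ju\rangle_j)_j\big\|_{\ell^q},\qquad
[k]'_{s,q}=\big\|(2^{js}\langle\Delta'_jk\rangle'_j)_j\big\|_{\ell^q}.
\]
The next condition is needed only when $\delta=s_1+\ell'$.

\medskip\noindent
\textbf{Condition (B).} \emph{There is $q\in[1,\infty]$, finite if $s_1=m$, with the following two properties. Every $v\in W_{s_1+\ell'}$ satisfies $[v]'_{s_1,q}\leq A|v|_{s_1}$. Every $u\in V_0$ with $[u]_{s_1,q}<\infty$ lies in $V_{s_1}$, and $\|u\|_{s_1}\leq A[u]_{s_1,q}$.}

\medskip
With the usual Fourier cut-offs and a suitable $A$, these inequalities hold with $q=2$ for the Sobolev spaces $H^s$, and with exponent $q$ for the Besov spaces $B^s_{p,q}$. The case $q=2$ is the orthogonality assumption of \cite{BH1}.

\subsection{Main theorems}

\begin{definition}\label{def:tame}
A map $F:B_m\to W_0$ with $F(0)=0$ is \emph{$\sigma$-tame with constants $(a,b)$} if it satisfies (D) and at least one of (R), (G).

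\smallskip
(D) For $0\leq s\leq\sigma-m$, $F$ is G\^ateaux-differentiable from $B_m\cap V_{s+m}$, with the norm of $V_{s+m}$, into $W_s$, and
\begin{equation}\label{direct}
\|DF(u)h\|'_s\leq a\big(\|h\|_{s+m}+\|u\|_{s+m}\|h\|_m\big).
\end{equation}

(R) For $u\in B_{\max\{m,\ell\}}$ there is a linear map $L(u):W_{\ell'}\to V_0$ such that $DF(u)L(u)k=k$ whenever $L(u)k\in V_m$. For $0\leq s\leq\sigma$, $u\in V_{s+\ell}$ and $k\in W_{s+\ell'}$, one has $L(u)k\in V_s$ and
\begin{equation}\label{inverse}
\|L(u)k\|_s\leq b\big(|k|_s+|k|_0\|u\|_{s+\ell}\big).
\end{equation}

(G) The $\Pi(\Lambda)$ and $\Pi'(\Lambda)$ are projections with nondecreasing ranges $E(\Lambda)$ and $E'(\Lambda)$. For all $\Lambda$ not smaller than some $\underline\Lambda$ and all $u\in B_{\max\{m,\ell\}}\cap E(\Lambda)$, there is a linear map $L_\Lambda(u):E'(\Lambda)\to E(\Lambda)$ which satisfies $\Pi'(\Lambda)DF(u)L_\Lambda(u)k=k$ and \eqref{inverse} for $0\leq s\leq\sigma$.
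\end{definition}

These are the assumptions of \cite{ES}, with (G) the Galerkin alternative, except that one index $\sigma$ bounds the regularity of both $h$ and $L(u)k$. By the mean value inequality, \eqref{direct} makes $F$ Lipschitz on bounded sets in each pair of norms.

\begin{definition}
Put $P(\beta)=(\beta-\ell)(\sigma-\mu-\beta)-\ell\mu$. A number $\beta$ is \emph{admissible} if
\[
s_1\leq\beta\leq\delta-\ell',\qquad0<\beta<\sigma-\mu,\qquad P(\beta)\geq0.
\]
\end{definition}

Suppose that an admissible number exists. We define two exponents $\theta_0\leq\theta_1$. If $\ell=0$, both are $0$. If $\ell>0$, let $\beta_-\leq\beta_+$ be the roots of $P$. The smallest admissible number is $\beta_0=\max\{s_1,\beta_-\}$, and we set
\[
\theta_1=\frac{\ell}{\sigma-\mu-\beta_0}.
\]
Next, consider the affine map of the plane
\begin{equation}\label{Phi}
\Phi(t,y)=\Big(\frac y\ell,\ y+(\sigma-\mu)\frac y\ell-\sigma t-1\Big).
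\end{equation}
We let $\theta_0$ be the least $\theta$ such that the orbit $(t_n,y_n)=\Phi^n(0,\theta)$ satisfies $y_n\geq s_1t_n$ for all $n\geq0$. Lemma \ref{lem:orbit} shows that $\theta_0$ exists, and that
\begin{equation}\label{thetas}
\frac{\ell}{\sigma-\mu-s_1+\ell}\leq\theta_0\leq\theta_1,\qquad\theta_0=\theta_1\ \text{ if }s_1\leq\beta_-.
\end{equation}

\begin{theorem}\label{thm:exist}
Assume that an admissible number exists, and that either $\delta>s_1+\ell'$ or \textup{(B)} holds. There are $r,C>0$, depending only on the indices and on $A,q,\underline\Lambda$, with the following property. Let $F$ be $\sigma$-tame with constants $(a,b)$, and put $\kappa=\max\{1,ab\}$.
\begin{enumerate}
\item[(i)] If $b\|v\|'_\delta\leq r\kappa^{-\theta_1}$, there is $u\in B_{s_1}$ such that
\[
F(u)=v,\qquad\|u\|_{s_1}\leq Cb\|v\|'_\delta.
\]
\item[(ii)] If $b\|v\|'_\delta\leq r\kappa^{-\theta_0}$, there is $u\in B_{s_1}$ such that
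\[
F(u)=v,\qquad\|u\|_{s_1}\leq C\kappa^{\theta_0}b\|v\|'_\delta.
\]
\end{enumerate}
\end{theorem}

When $\ell>0$, neither the assumptions on the indices nor the exponents can be improved.

\begin{theorem}\label{thm:sharp}
Let $\ell>0$.
\begin{enumerate}
\item[(a)] If no number is admissible, there is a $\sigma$-tame map $F$ between Hilbert scales such that $F(B_{s_1})$ is not a neighbourhood of $0$ in $W_\delta$.
\item[(b)] Suppose that an admissible number exists, and let $0\leq\theta<\theta_0$. There are analytic maps $F_\kappa$, $\kappa\geq1$, between finite-dimensional Hilbert scales, $\sigma$-tame with constants $(3\kappa,2)$, and vectors $v_\kappa$ with $\|v_\kappa\|'_\delta=o(\kappa^{-\theta})$, such that $v_\kappa\notin F_\kappa(B_{s_1})$ for large $\kappa$.
\item[(c)] If $0\leq\theta<\theta_1$, the same holds with the last assertion replaced by
\[
\inf\big\{\|u\|_{s_1}/\|v_\kappa\|'_\delta\,:\,u\in B_{s_1},\ F_\kappa(u)=v_\kappa\big\}\longrightarrow\infty,
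\]
where $\inf\emptyset=\infty$.
\item[(d)] If $\delta=s_1+\ell'$, then for every $\sigma$ there are tame scales and a $\sigma$-tame map $F$ such that $F(B_{s_1})$ is not a neighbourhood of $0$ in $W_\delta$.
\end{enumerate}
All these maps satisfy both \textup{(R)} and \textup{(G)}. The scales in \textup{(a)--(c)} satisfy \textup{(B)} with $q=2$, and $A$ does not depend on $\kappa$.
\end{theorem}

We now restate these results for singular perturbations. Fix $g>0$. By a \emph{family} we mean maps $F_\varepsilon$, $0<\varepsilon\leq1$, which are $\sigma$-tame with constants $(a,b\varepsilon^{-g})$. The scales may depend on $\varepsilon$, but $a,b,A,q,\underline\Lambda$ may not. The conclusion of \cite[Theorem 3]{ES} is the following statement.

\medskip\noindent
$\mathbf S(g')$: \emph{for every family there is $r>0$ such that, whenever $\|v\|'_\delta\leq r\varepsilon^{g'}$, some $u\in B_{s_1}$ satisfies $F_\varepsilon(u)=v$ and $\|u\|_{s_1}\leq r^{-1}\varepsilon^{-g'}\|v\|'_\delta$.}

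\medskip
Let $\mathbf S^+(g')$ be the same statement with the linear estimate $\|u\|_{s_1}\leq r^{-1}\varepsilon^{-g}\|v\|'_\delta$.

\begin{corollary}\label{cor}
Let $\ell>0$ and $\delta>s_1+\ell'$. Then
\begin{align*}
\mathbf S(g')&\iff\text{an admissible number exists and }g'\geq g(1+\theta_0),\\
\mathbf S^+(g')&\iff\text{an admissible number exists and }g'\geq g(1+\theta_1).
\end{align*}
For $\delta=s_1+\ell'$, these equivalences hold among scales satisfying \textup{(B)}, and both statements are false among all tame scales.

If $\ell=0$, $\delta>s_1+\ell'$ and $\sigma>s_1+\mu$, then $\mathbf S^+(g)$ holds.
\end{corollary}

\begin{proof}
For the positive assertions, apply Theorem \ref{thm:exist}, noting that $\kappa\leq\max\{1,ab\}\varepsilon^{-g}$. For the negative ones, take either $F_\varepsilon=F$ with $F$ from Theorem \ref{thm:sharp}(a) or (d), or $F_\varepsilon=\varepsilon^gF_\kappa$ with $\kappa=\varepsilon^{-g}$ and $F_\kappa$ from (b) or (c).
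\end{proof}

Let us spell out what this means when $\ell\mu>0$. The least number of tame estimates which implies local surjectivity is
\[
\sigma_{\min}=\min_{s_1\leq\beta\leq\delta-\ell'}\Big(\mu+\beta+\frac{\ell\mu}{\beta-\ell}\Big).
\]
It does not depend on $g$. It equals $(\sqrt\ell+\sqrt\mu)^2$ when $\ell+\sqrt{\ell\mu}$ lies in $[s_1,\delta-\ell']$. It is infinite at the corner $s_1=\delta-\ell'=\ell$, where no finite number of estimates is enough, even in Hilbert scales.

To reach a given $g'=g(1+\theta)$ with $\theta>0$ and $\ell+\mu\theta\leq\delta-\ell'$, it suffices that
\[
\sigma\geq\mu+\max\{s_1,\ell+\mu\theta\}+\frac\ell\theta,
\]
since $\max\{s_1,\ell+\mu\theta\}$ is then admissible. Together with \eqref{thetas}, this shows that for $\delta-\ell'>\ell$ the least possible index is
\[
\sigma=\frac{g\ell}{g'-g}+O(1)\qquad(g'\to g).
\]
The growth rate found in \cite{ES} is therefore the true one.

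\medskip\noindent
\textbf{Remark.} In \cite{ES}, \eqref{direct} is assumed for $s+m\leq S$ and \eqref{inverse} for $s\leq S-\max\{\ell,\ell'\}$. Such maps are $\sigma$-tame with $\sigma=S-\max\{\ell,\ell'\}$, so Theorem \ref{thm:exist} contains \cite[Theorem 3]{ES}. Conversely, our examples with $\sigma=S$ satisfy the assumptions of \cite{ES}. In that convention, the optimal $S$ is thus located in an interval of length $\max\{\ell,\ell'\}$.

\section{Proof of Theorem \ref{thm:exist}}

The solution will be a series of increments, one for each dyadic frequency. Each increment is given by the next lemma, a variant of \cite[Theorem 2]{E11} and of the continuation arguments in \cite{IZ1,IZ2}. It asks for no continuity of $h$ with respect to $z$.

\begin{lemma}\label{lem:flow}
Let $X,Y$ be Banach spaces, $R,\eta>0$ and $k\in Y$. Let $f$ be a continuous map from $\{\|z\|_X\leq R\}$ to $Y$, with $f(0)=0$. Assume that for each $z$ with $\|z\|_X<R$ there is $h$ such that the directional derivative $Df(z)h$ exists and
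\[
\|h\|_X\leq R,\qquad\|Df(z)h-k\|_Y<\eta.
\]
Then some $z$ satisfies $\|z\|_X\leq R$ and $\|f(z)-k\|_Y\leq\eta$.
\end{lemma}

\begin{proof}
The set
\[
Z=\{(t,z):0\leq t\leq1,\ \|z\|_X\leq Rt,\ \|f(z)-tk\|_Y\leq\eta t\}
\]
contains $(0,0)$ and is complete for the distance $d=|t-t'|+\|z-z'\|_X/R$. Ekeland's variational principle \cite{E74}, applied to the bounded continuous function $-t$, gives $(t,z)\in Z$ such that
\[
t'-t\leq\tfrac13\,d\big((t,z),(t',z')\big)\quad\text{for all }(t',z')\in Z.
\]
If $t<1$, then $\|z\|_X<R$, and $(t+\tau,z+\tau h)\in Z$ for small $\tau>0$. This gives $\tau\leq2\tau/3$, which is absurd. Hence $t=1$.
\end{proof}

Replacing $F,v$ by $bF,bv$, we may assume that the constants are $(\kappa,1)$. We put
\[
\nu=\sigma-\mu,\qquad\bar\kappa=K\kappa,
\]
where $K\geq2$ will be fixed later. The symbol $\lesssim$ hides constants which depend only on the indices, $A$ and $q$, and in particular not on $K$ or $\kappa$.

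\subsection{Choosing the parameters}

We shall often use the identity
\[
P(\beta)=\beta(\nu-\beta)-\ell(\sigma-\beta).
\]

\begin{lemma}\label{lem:orbit}
Let $\ell>0$ and suppose that an admissible number exists. Then $\beta_-\geq\ell$, the exponent $\theta_0$ is well defined, and \eqref{thetas} holds. If $s_1>\beta_-$, there is a function $\psi$ on $[0,\infty)$ such that, for all $t,\tau\geq0$,
\begin{gather}
\psi(0)=\theta_0,\qquad\psi(t)\geq s_1t,\qquad\beta_-\tau\leq\psi(t+\tau)-\psi(t)\leq s_1\tau,\label{psi1}\\
\psi\big(\psi(t)/\ell\big)\leq\psi(t)+\nu\psi(t)/\ell-\sigma t-1.\label{psi2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nu>\ell$, we have $P<0$ on $(-\infty,\ell)$, so $\beta_-\geq\ell$. Let $\mathcal K$ be the set of points $(t,y)$, $t\geq0$, whose orbit under $\Phi$ satisfies $y_n\geq s_1t_n$ for all $n\geq0$. Along such an orbit all the $t_n$ are nonnegative. Thus $\mathcal K$ is closed and $\Phi(\mathcal K)\subset\mathcal K$.

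For any $\beta$, in the coordinates $t$ and $p=y-\beta t$, the map $\Phi$ reads
\begin{equation}\label{coord}
t'=\frac{\beta t+p}{\ell},\qquad p'=\frac{P(\beta)}{\ell}\,t+\Big(1+\frac{\nu-\beta}{\ell}\Big)p-1.
\end{equation}
Take $\beta=\beta_0$. Then the quadrant $\{t\geq0,\ p\geq\theta_1\}$ is invariant, so it lies in $\mathcal K$. Hence $\psi(t)=\min\{y:(t,y)\in\mathcal K\}$ is well defined, $\psi(t)\geq s_1t$, and $\theta_0=\psi(0)\leq\theta_1$. The condition $y_1\geq s_1t_1$ gives the lower bound in \eqref{thetas}.

Suppose that $s_1\leq\beta_-$ and $\theta<\theta_1$. Use \eqref{coord} with $\beta=\beta_-=\beta_0$. As $\beta_-+\beta_+=\nu+\ell$, the orbit of $(0,\theta)$ satisfies
\[
p_n=\theta_1-(\theta_1-\theta)\Big(\frac{\beta_+}{\ell}\Big)^n,\qquad
\Big(\frac{\ell}{\beta_-}\Big)^{n+1}t_{n+1}=\frac1{\beta_-}\sum_{i=0}^n\Big(\frac\ell{\beta_-}\Big)^ip_i.
\]
Since $\beta_+>\ell$ and $\beta_+\geq\beta_-$, the last sum tends to $-\infty$. So $(0,\theta)\notin\mathcal K$, and $\theta_0=\theta_1$.

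Suppose now that $s_1>\beta_-$, so that $\beta_0=s_1$. For $\beta=s_1$, the linear part of \eqref{coord} has nonnegative coefficients. Hence $\mathcal K$ is stable under adding $\tau(1,s_1)$ to $(t,y)$, which gives $\psi(t+\tau)\leq\psi(t)+s_1\tau$.

The vector $(1,\beta_-)$ is an eigenvector of the linear part of $\Phi$, with eigenvalue $\beta_-/\ell$. Subtracting $\tau(1,\beta_-)$ from the initial point therefore increases $y_n-s_1t_n$ by $\tau(\beta_-/\ell)^n(s_1-\beta_-)$. This gives $\psi(t)\leq\psi(t+\tau)-\beta_-\tau$. Finally, \eqref{psi2} follows from $\Phi(t,\psi(t))\in\mathcal K$.
\end{proof}

The scheme is governed by two positive functions of the frequency $M\geq1$. The weight $\omega(M)$ is the size allowed for a right-hand side at frequency $M$, and $\Lambda(M)$ is the cut-off used in solving for it. For an admissible $\beta$ and some $\gamma\in(0,\beta]$, we require:
\begin{gather}
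(N/M)^\gamma\leq\omega(M)/\omega(N)\leq(N/M)^\beta\qquad(1\leq M\leq N),\label{w1}\\
\Lambda(1)\geq1,\qquad\Lambda(M)/M\text{ is nondecreasing},\label{w2}\\
\omega(M)\leq M^{-\beta},\qquad\omega(M)\Lambda(M)^\ell\leq1,\label{w3}\\
\bar\kappa\,\omega(M)M^\sigma\Lambda(M)^{-\nu}\leq\omega(\Lambda(M)).\label{w4}
\end{gather}

\smallskip\noindent
\emph{First choice.} Let $\beta=\beta_0$ if $\ell>0$, and let $\beta$ be any admissible number if $\ell=0$. Set $\gamma=\beta$ and
\begin{equation}\label{first}
\omega(M)=\bar\kappa^{-\theta_1}M^{-\beta},\qquad\Lambda(M)=(\bar\kappa M^{\sigma-\beta})^{1/(\nu-\beta)}.
\end{equation}
Then \eqref{w1} and \eqref{w2} are clear, \eqref{w4} is an equality, and \eqref{w3} holds because $\omega(M)\Lambda(M)^\ell=M^{-P(\beta)/(\nu-\beta)}$.

\smallskip\noindent
\emph{Second choice,} for $\ell>0$ and $s_1>\beta_-$. Set $\beta=s_1$, $\gamma=\beta_-$ and
\begin{equation}\label{second}
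\omega(\bar\kappa^{\,t})=\bar\kappa^{-\psi(t)},\qquad\Lambda(M)=\omega(M)^{-1/\ell}.
\end{equation}
Then \eqref{w1}--\eqref{w3} follow from \eqref{psi1} and $\beta_-\geq\ell$, and \eqref{w4} is \eqref{psi2}. Moreover, $\omega(M)\geq\bar\kappa^{-\theta_0}M^{-s_1}$.

\smallskip
We treat both choices together, and write $\omega_j=\omega(2^j)$, $\Lambda_j=\Lambda(2^j)$. Note that $\Lambda_j\geq2^j$ and $\Lambda_{j+1}\geq2\Lambda_j$. Also $\Lambda_0^\nu\geq K$, by \eqref{w4} and \eqref{w1}, so that $\Lambda_0\geq\underline\Lambda$ for $K$ large.

It remains to choose a summation exponent. We take $q=1$ if $\beta<\delta-\ell'$, and $q=\infty$ if $s_1<\beta=\delta-\ell'$. If $s_1=\beta=\delta-\ell'$, we take the $q$ of condition (B).

\begin{lemma}\label{lem:sum}
We have $[v]'_{\beta,q}\lesssim\|v\|'_\delta$. If $z_j\in V_\sigma$ and the sequence $\xi_j=2^{j\beta}\langle z_j\rangle_j$ is in $\ell^q$, then $\sum z_j$ converges in $V_m$, and its sum $u$ lies in $V_{s_1}$ with $\|u\|_{s_1}\lesssim\|\xi\|_{\ell^q}$.
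\end{lemma}

\begin{proof}
By \eqref{block} and \eqref{interp},
\[
\langle\Delta'_jv\rangle'_j\lesssim2^{-j(\delta-\ell')}\|v\|'_\delta,\qquad\|z_j\|_t\lesssim2^{j(t-\beta)}\xi_j\quad(0\leq t\leq\sigma).
\]
This settles the first two cases.

In the third case, the estimate on $v$ is part of (B). The series converges in $V_t$ for $t<s_1$. By \eqref{block}, $\langle\Delta_iz_j\rangle_i\lesssim\min\{1,2^{(j-i)\sigma}\}\langle z_j\rangle_j$, so that
\[
2^{is_1}\langle\Delta_iu\rangle_i\lesssim\sum_j\min\{2^{(i-j)s_1},2^{(j-i)(\sigma-s_1)}\}\,\xi_j.
\]
Since $0<s_1<\sigma$, Young's inequality and (B) give the bound on $u$. If $s_1=m$, then $q<\infty$, and the same bound applied to the tails gives convergence in $V_m$.
\end{proof}

\subsection{An approximate right-inverse}

Let $X_j$ be $V_{\sigma+\ell}$ in case (R), and its closed subspace $E(\Lambda_j)$ in case (G). Let $Y_j=W_{\sigma-m}$. These are Banach spaces for the norms
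\[
\|h\|_{X_j}=\langle h\rangle_j+2^{-j\sigma}\Lambda_j^{-\ell}\|h\|_{\sigma+\ell},\qquad
\|e\|_{Y_j}=|e|_0+\Lambda_j^{-\nu}|e|_\nu.
\]

\begin{lemma}\label{lem:step}
There is $C_0\lesssim1$ with the following property. Let $u\in X_j$ satisfy
\begin{equation}\label{U}
\|u\|_{s_1}\leq\tfrac12,\qquad\|u\|_\sigma\leq2^{j(\sigma-m)},\qquad\|u\|_{\sigma+\ell}\leq2^{j\sigma}.
\end{equation}
Let $w>0$ and $\langle k\rangle'_j\leq w$, with $k\in E'(\Lambda_j)$ in case \textup{(G)}. Then there is $h\in X_j$ such that
\[
\|h\|_{X_j}\leq C_0w,\qquad\|DF(u)h-k\|_{Y_j}<C_0\kappa w\,2^{j\sigma}\Lambda_j^{-\nu}.
\]
\end{lemma}

\begin{proof}
Write $M=2^j$ and $\Lambda=\Lambda_j\geq M$. Let $h^*=L(u)k$ in case (R), and $h^*=L_\Lambda(u)k$ in case (G). By \eqref{inverse} and \eqref{U},
\[
\|h^*\|_0\leq2w,\qquad\|h^*\|_\sigma\leq wM^\sigma.
\]
Put $h=\Pi(\Lambda)h^*$. Then $\|h\|_{X_j}\lesssim w$ by \eqref{grow}. We claim that $e=DF(u)h-k$ satisfies
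\begin{equation}\label{err}
\|e\|'_0\lesssim\kappa wM^\sigma\Lambda^{m-\sigma},\qquad\|e\|'_{\sigma-m}\lesssim\kappa wM^\sigma.
\end{equation}

In case (R), $e=-DF(u)\tilde h$ with $\tilde h=(1-\Pi(\Lambda))h^*$. By \eqref{approx},
\[
\|\tilde h\|_m\lesssim wM^\sigma\Lambda^{m-\sigma},\qquad\|\tilde h\|_\sigma\lesssim wM^\sigma.
\]
Since $\|u\|_\sigma\leq\Lambda^{\sigma-m}$, \eqref{err} follows from \eqref{direct} with $s=0$ and $s=\sigma-m$.

In case (G), $h=h^*$ and $e=(1-\Pi'(\Lambda))DF(u)h$. By \eqref{interp}, $\|h\|_m\lesssim wM^m$. Hence \eqref{direct} and \eqref{U} give $\|DF(u)h\|'_{\sigma-m}\lesssim\kappa wM^\sigma$, and \eqref{err} follows from \eqref{approx}.

Finally $0\leq\ell'\leq\sigma-m$, so \eqref{interp} and \eqref{err} give $|e|_0\lesssim\kappa wM^\sigma\Lambda^{-\nu}$. As $|e|_\nu=\|e\|'_{\sigma-m}$, the lemma is proved.
\end{proof}

\subsection{Induction}

\subsubsection{The sizes of the increments}

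Write $\Pi'_j=\Pi'(2^j)$. By \eqref{block}, \eqref{grow} and $\Lambda_{j-1}\geq2^{j-1}$, there is $C_1\lesssim1$ such that
\begin{equation}\label{feed}
\begin{split}
\langle\Delta'_je\rangle'_j&\leq C_1\min\{1,(\Lambda_i/2^j)^\nu\}\,\|e\|_{Y_i},\\
\langle\Pi'_je\rangle'_j&\leq C_1\min\{1,(\Lambda_{j-1}/2^j)^\nu\}\,\|e\|_{Y_{j-1}}.
\end{split}
\end{equation}
Set
\[
c_j=\frac{\langle\Delta'_jv\rangle'_j}{\omega_j},\qquad
T_{ji}=\frac{\omega(\Lambda_i)}{\omega_j}\min\{1,(\Lambda_i/2^j)^\nu\},
\]
and define numbers $\zeta_j\geq0$ recursively by
\begin{equation}\label{zeta}
\zeta_j=c_j+\frac{C_0C_1}{K}\sum_{i<j}T_{ji}\zeta_i.
\end{equation}
By \eqref{w1}, $T_{ji}\leq2^{-\lambda|j-\log_2\Lambda_i|}$ with $\lambda=\min\{\gamma,\nu-\beta\}>0$. The numbers $\log_2\Lambda_i$ are at mutual distance at least $1$. So all row and column sums of $T$ are at most $2/(1-2^{-\lambda})$, and this number bounds the norm of $T$ on every $\ell^q$.

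We now fix $K$, independently of $\kappa$, so large that $C_0C_1\|T\|\leq K/2$ and $\Lambda_0\geq\underline\Lambda$. Applying this bound to the finite sections of \eqref{zeta}, we get
\begin{equation}\label{rho}
\rho:=\|\zeta\|_{\ell^q}\leq2\|c\|_{\ell^q}.
\end{equation}

\subsubsection{Construction of the increments}

Assume that $\rho$ is small, in a sense made precise below. Starting from $u_0=0$ and $e_{-1}=0$, we construct $z_j\in X_j$ and $e_j\in Y_j$ such that
\begin{gather}
u_{j+1}=u_j+z_j,\qquad F(u_{j+1})=F(u_j)+k_j+e_j,\label{it1}\\
k_j=\Delta'_jv-\Delta'_j\sum_{i<j-1}e_i-\Pi'_je_{j-1},\label{it2}\\
\|z_j\|_{X_j}\leq C_0\zeta_j\omega_j,\qquad\|e_j\|_{Y_j}\leq C_0K^{-1}\zeta_j\,\omega(\Lambda_j).\label{it3}
\end{gather}

Suppose that this is done for all $i<j$. By \eqref{feed}, \eqref{zeta} and \eqref{it3},
\[
\langle k_j\rangle'_j\leq\zeta_j\omega_j.
\]
In case (G) we also have $k_j\in E'(2^j)\subset E'(\Lambda_j)$. If $\zeta_j=0$, then $k_j=0$, and we take $z_j=0$, $e_j=0$.

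Otherwise, let $z\in X_j$ with $\|z\|_{X_j}\leq R:=C_0\zeta_j\omega_j$. The point $u=z_0+\dots+z_{j-1}+z$ lies in $X_j$. By Lemma \ref{lem:sum}, \eqref{w3} and $m\leq\beta<\sigma$,
\begin{gather*}
\|u\|_{s_1}\lesssim\rho,\qquad
\|u\|_\sigma\lesssim\rho\sum_{i\leq j}2^{i(\sigma-\beta)}\lesssim\rho\,2^{j(\sigma-m)},\\
\|u\|_{\sigma+\ell}\lesssim\rho\sum_{i\leq j}2^{i\sigma}\omega_i\Lambda_i^\ell\lesssim\rho\,2^{j\sigma}.
\end{gather*}
Hence there is $\rho_0>0$, independent of $j$ and $\kappa$, such that \eqref{U} holds for all these $u$ when $\rho\leq\rho_0$. This is our smallness assumption.

The map $f(z)=F(u_j+z)-F(u_j)$ is thus continuous from the closed ball of radius $R$ of $X_j$ into $Y_j$. By Lemma \ref{lem:step} with $w=\zeta_j\omega_j$, and by \eqref{w4}, it satisfies the assumption of Lemma \ref{lem:flow} with
\[
k=k_j,\qquad\eta=C_0K^{-1}\zeta_j\,\omega(\Lambda_j).
\]
That lemma gives $z_j$, and we set $e_j=f(z_j)-k_j$. Then \eqref{it1} and \eqref{it3} hold, and the induction is complete.

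\subsection{End of proof}

By Lemma \ref{lem:sum}, \eqref{it3} and \eqref{rho}, the sequence $u_j$ converges in $V_m$ to some $u$ with
\begin{equation}\label{final}
\|u\|_{s_1}\lesssim\|c\|_{\ell^q}\,\sup_j2^{j\beta}\omega_j.
\end{equation}
The same lemma gives $\|u\|_{s_1}\lesssim\rho$, so $u\in B_{s_1}$ after decreasing $\rho_0$. Moreover $F(u_j)\to F(u)$ in $W_0$.

Summing \eqref{it2} gives $\sum_{i\leq j}k_i=\Pi'_j(v-\sum_{i<j}e_i)$. Therefore
\[
F(u_{j+1})=\Pi'_jv+\sum_{i<j}(1-\Pi'_j)e_i+e_j.
\]
We have $\sum_i|e_i|_0<\infty$ by \eqref{it3} and \eqref{w3}. For fixed $i$, $|(1-\Pi'_j)e_i|_0\to0$ as $j\to\infty$, because $|e_i|_\nu<\infty$ and $\nu>0$. By dominated convergence, the last two terms tend to $0$. Since $\Pi'_jv\to v$ in $W_0$, we obtain $F(u)=v$.

With the choice \eqref{first}, $\|c\|_{\ell^q}\lesssim\bar\kappa^{\theta_1}\|v\|'_\delta$ and $2^{j\beta}\omega_j=\bar\kappa^{-\theta_1}$. So $\rho\leq\rho_0$ when $\|v\|'_\delta\leq r\kappa^{-\theta_1}$ with $r$ small, and \eqref{final} gives (i).

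If $\ell=0$ or $s_1\leq\beta_-$, then $\theta_0=\theta_1$ and (ii) follows from (i). Otherwise we use the choice \eqref{second}. Then $\|c\|_{\ell^q}\lesssim\bar\kappa^{\theta_0}\|v\|'_\delta$ and $2^{j\beta}\omega_j\leq1$, and \eqref{final} gives (ii). \qed

\section{Optimality of the surjection theorem}

In this section $\ell>0$, and we keep the notation $\nu=\sigma-\mu$.

\subsection{A cascade of frequencies}

In the proof above, a right-hand side of size $\omega$ can be handled only up to the frequency $\omega^{-1/\ell}$, and the remainder becomes a new right-hand side at that frequency. We now build maps for which this transfer is forced on every solution.

Let $\kappa\geq1$ and $1\leq M_0\leq\dots\leq M_n$. The source space consists of the vectors $u=(x_0,\dots,x_n,\xi_1,\dots,\xi_n)$, and the target of the vectors $k=(k_0,\dots,k_n)$. Their norms are
\[
\|u\|_s^2=\sum_iM_i^{2s}x_i^2+\sum_iM_i^{2s}\xi_i^2,\qquad|k|_s^2=\sum_iM_i^{2s}k_i^2.
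\]
The projections $\Pi(\Lambda)$ and $\Pi'(\Lambda)$ keep the coordinates with $M_i\leq\Lambda$. These scales are tame and satisfy (B) with $q=2$, with a constant depending only on the indices.

For $1\leq i\leq n$, put
\[
d_i=\Big(\frac{M_{i-1}}{M_i}\Big)^\sigma,\qquad G_i=\kappa M_i^\mu d_i,\qquad
\tau_i(\xi)=M_i^{-\ell}\arsinh\Big(\frac{M_i^\ell\xi}{d_i}\Big),
\]
and define $F=(F_0,\dots,F_n)$ by
\begin{equation}\label{cascade}
F_0(u)=x_0,\qquad F_i(u)=x_i-G_i\big(x_{i-1}-\tau_i(\xi_i)\big).
\end{equation}

\begin{lemma}\label{lem:tame}
The map \eqref{cascade} is $\sigma$-tame with constants $(3\kappa,2)$, and satisfies both \textup{(R)} and \textup{(G)}. Moreover, $\|DF(u)h\|'_s\leq3\kappa\|h\|_{s+m}$ for all $u$ and $0\leq s\leq\sigma-m$.
\end{lemma}

\begin{proof}
We have
\[
d_i\leq\frac1{\tau_i'(\xi)}=\sqrt{d_i^2+M_i^{2\ell}\xi^2}\leq d_i+M_i^\ell|\xi|,\qquad
d_iM_i^s\leq M_{i-1}^s\quad(s\leq\sigma).
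\]
Hence, for $h=(\dot x,\dot\xi)$ and $s\leq\sigma$,
\[
M_i^{s-\mu}|DF_i(u)h|\leq M_i^s|\dot x_i|+\kappa M_{i-1}^s|\dot x_{i-1}|+\kappa M_i^s|\dot\xi_i|,
\]
where only the first term is present for $i=0$. This is the direct estimate.

Define $L(u)k$ by $\dot x_i=k_i$ and $\dot\xi_i=k_{i-1}/\tau_i'(\xi_i)$. Then $DF(u)L(u)k=k$, and
\[
M_i^s|\dot\xi_i|\leq M_{i-1}^s|k_{i-1}|+|k|_0\,M_i^{s+\ell}|\xi_i|.
\]
Thus $\|L(u)k\|_s\leq2|k|_s+|k|_0\|u\|_{s+\ell}$, which is (R). Since $F_i$ depends only on coordinates of index at most $i$, (G) holds with $L_\Lambda(u)=\Pi(\Lambda)L(u)$.
\end{proof}

We now let all the parameters be powers of a number $N\geq1$.

\begin{lemma}\label{lem:force}
Let $c\in\{0,1\}$, $0\leq t_0\leq\dots\leq t_n$ and $y_0,\dots,y_n$ satisfy
\begin{equation}\label{rec}
\ell t_i>y_{i-1},\qquad y_i=y_{i-1}+\nu t_i-\sigma t_{i-1}-c\qquad(1\leq i\leq n).
\end{equation}
Take $\kappa=N^c$, $M_i=N^{t_i}$ and $v=(N^{-y_0},0,\dots,0)$. For $N$ large, every $u\in B_{s_1}$ with $F(u)=v$ satisfies
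\[
\|u\|_{s_1}\geq2^{-n}N^{s_1t_n-y_n}.
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, $G_i=N^{y_{i-1}-y_i}$. Since $|\xi_i|\leq1$ and $d_i\geq M_i^{-\sigma}$,
\[
|\tau_i(\xi_i)|=O(N^{-\ell t_i}\log N)=o(N^{-y_{i-1}}).
\]
The equation gives $x_0=N^{-y_0}$ and $x_i=G_i(x_{i-1}-\tau_i(\xi_i))$. By induction, $x_i\geq2^{-i}N^{-y_i}$ for $N$ large. Finally $\|u\|_{s_1}\geq M_n^{s_1}x_n$.
\end{proof}

Let $\Phi_c$ be the map \eqref{Phi} with its last term $-1$ replaced by $-c$.

\begin{lemma}\label{lem:escape}
Let $t_0\geq0$ and $\bar y\geq s_1t_0$. Suppose that the orbit of $(t_0,\bar y)$ under $\Phi_c$ meets $\{y<s_1t\}$. Then, for some $\eta>0$, there are data as in Lemma \ref{lem:force}, starting with $t_0$ and $y_0=\bar y+\eta$, such that $v\notin F(B_{s_1})$ for $N$ large.
\end{lemma}

\begin{proof}
Put $t_i=y_{i-1}/\ell+\eta$ and define $y_i$ by \eqref{rec}. For $\eta=0$ this is the given orbit. So, for small $\eta>0$, there is a first $n\geq1$ with $y_n<s_1t_n$. For $1\leq i\leq n$ we have inductively
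\[
t_i>y_{i-1}/\ell\geq s_1t_{i-1}/\ell\geq t_{i-1}\geq0.
\]
Lemma \ref{lem:force} therefore applies, and its lower bound exceeds $1$ for $N$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(a)--(c)}

(a) If $\mu=0$, then $s_1$ is admissible. Hence $\mu>0$. In that case, $\beta\geq\ell$ and $P(\beta)\geq0$ together imply $\beta<\nu$. So $P<0$ on the compact interval $J=[s_1,\delta-\ell']$.

Consider the orbit of $(1,\delta-\ell')$ under $\Phi_0$. As long as $\gamma_n=y_n/t_n$ lies in $J$, we have $t_{n+1}>0$ and
\[
\gamma_{n+1}=\nu+\ell-\frac{\sigma\ell}{\gamma_n}=\gamma_n+\frac{P(\gamma_n)}{\gamma_n}.
\]
Thus $\gamma_n$ decreases by at least a fixed amount at each step, until it falls below $s_1$. Lemma \ref{lem:escape} gives maps $F^N$, $N=1,2,\dots$, with $\kappa=1$, and vectors $v^N$ such that $\|v^N\|'_\delta=N^{-\eta}$ and $v^N\notin F^N(B_{s_1})$ for $N$ large.

Let $F$ be the direct sum of the $F^N$, acting between the Hilbert sums of their scales. The estimates of Lemma \ref{lem:tame} pass to the sum by Minkowski's inequality, and G\^ateaux-differentiability follows by dominated convergence. The vectors $v^N$, each placed in its own summand, tend to $0$ in $W_\delta$. For $N$ large they lie outside $F(B_{s_1})$.

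\smallskip
(b) By the definition of $\theta_0$, the orbit of $(0,\theta)$ under $\Phi=\Phi_1$ meets $\{y<s_1t\}$. Apply Lemma \ref{lem:escape} with $N=\kappa$. Since $M_0=1$, we have $\|v\|'_\delta=\kappa^{-\theta-\eta}$.

\smallskip
(c) If $s_1\leq\beta_-$, then $\theta_1=\theta_0$ and (b) applies. Otherwise $\theta_1=\ell/(\nu-s_1)$. Apply Lemma \ref{lem:force} with $c=1$, $n=1$, $t_0=0$, $y_0=\theta+\eta$ and $t_1=y_0/\ell+\eta$. For $\kappa$ large, every solution in $B_{s_1}$ satisfies
\[
\frac{\|u\|_{s_1}}{\|v\|'_\delta}\geq\frac12\,\kappa^{\,s_1t_1-y_1+y_0}=\frac12\,\kappa^{\,1-(\nu-s_1)t_1}.
\]
The exponent is positive for small $\eta>0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(d)}

Choose $M_j\geq1$, $j\geq1$, such that
\[
M_{j+1}\geq2M_j,\qquad M_j^{\ell/4}\geq\sum_{i<j}M_i^\sigma.
\]
Let $1/p(s)$ equal $1/2$ for $s\leq s_1-\ell/2$, equal $1$ for $s\geq s_1$, and be affine in between. On pairs of sequences $u=(x,\xi)$ and on sequences $k$, define
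\[
\|u\|_s=\|(M_j^sx_j)\|_{\ell^{p(s)}}+\|(M_j^s\xi_j)\|_{\ell^2},\qquad|k|_s=\|(M_j^sk_j)\|_{\ell^2}.
\]
As before, the projections keep the coordinates with $M_j\leq\Lambda$.

These scales are tame. Since $p$ is nonincreasing, the only point to check is \eqref{grow} for $x$ when $t>s$ and $p(t)<p(s)$. Put $1/\varrho=1/p(t)-1/p(s)$, so that $(t-s)\varrho\geq\ell$. H\"older's inequality gives \eqref{grow} with the constant
\[
\Big(\sum_{M_j\leq\Lambda}(M_j/\Lambda)^{(t-s)\varrho}\Big)^{1/\varrho}\leq\frac1{1-2^{-\ell}}.
\]

Let $\phi$ be a smooth function with $\phi(t)=t$ on $[-1,1]$, $|\phi|\leq2$ and $|\phi'|\leq1$. Put $d_j=M_j^{-s_1-\ell/4}$ and
\[
F_j(u)=x_j+d_j\,\phi(\xi_j/d_j).
\]
By dominated convergence, $F$ is G\^ateaux-differentiable in all the required norms, and $\|DF(u)h\|'_s\leq\|h\|_s$.

Given $u$, let $I=\{j:|\xi_j|>d_j\}$, and set $L(u)k=(\mathbf 1_Ik,\mathbf 1_{I^c}k)$. This is a right-inverse of $DF(u)$. For $s\leq s_1-\ell/2$ we have $\|L(u)k\|_s\leq2|k|_s$.

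Now let $s_1-\ell/2<s\leq\sigma$ and $u\in V_{s+\ell}$. For $j\in I$,
\[
\|u\|_{s+\ell}\geq M_j^{s+\ell}d_j\geq M_j^{\ell/4}.
\]
So $I$ is finite. If it is not empty and $j_0$ is its largest element, then
\[
\sum_{j\in I}M_j^s|k_j|\leq|k|_s+|k|_0\sum_{j<j_0}M_j^\sigma\leq|k|_s+|k|_0\|u\|_{s+\ell}.
\]
Hence (R) holds with $b=2$. So does (G), because $F$ and $L(u)$ act index by index.

Finally, for $\rho>0$, let $v_j=\rho M_j^{-s_1}/j$. The norm $\|v\|'_\delta=|v|_{s_1}$ tends to $0$ with $\rho$. Any solution of $F(u)=v$ satisfies
\[
M_j^{s_1}|x_j|\geq\rho/j-2M_j^{-\ell/4}.
\]
The sum of the right-hand sides diverges and $p(s_1)=1$. So there is no solution in $V_{s_1}$. \qed

\section{Conclusion}

For G\^ateaux-differentiable maps with a tame right-inverse, the distance between the hard surjection theorem and its Banach space model is governed by $\ell$, the loss of derivatives on the base point. If $\ell=0$, the linear radius $\varepsilon^g$ is attained. If $\ell>0$, the optimal exponent is $g(1+\theta_0)$, or $g(1+\theta_1)$ if the linear estimate is required, and the sign of one quadratic polynomial decides whether there are enough tame estimates for the theorem to hold at all.

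Some finer questions are not answered here. We have found the optimal power of $\varepsilon$, but have not studied possible logarithmic gains. We do not claim that the condition $\sigma>s_1+\mu$ is necessary when $\ell=0$. We have not found the exact thresholds when the direct and inverse estimates stop at different indices. Lastly, the cascades of Section 4 have non-injective differentials and large second derivatives. Two-sided invertibility or bounds on $D^2F$ might therefore lower the thresholds, although the example in the Introduction shows that they cannot restore $g'=g$.

\end{document}
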